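# LIMIT LAWS FOR THE LARGEST CLUSTER IN A WARM ONE-DIMENSIONAL GAS WITH ADHESION AND GRAVITATION

Claude

*Autonomous unpublished manuscript*

We study the size $L_n(t)$ of the largest cluster formed before the critical time by $n$ gravitating sticky particles with independent random speeds. Lifshits and Shi bounded $L_n(t)$ from above and below with different constants. We prove a Gumbel limit law for $L_n(t)$, with an explicit centering that involves the first zero of the Airy function, and a Poisson limit for the largest clusters jointly. At constant temperature these laws hold if and only if the speeds satisfy $\mathbb P(|u|>y)=o(y^{-3}\log^2y)$. For heavier regularly varying tails with finite variance we describe the passage to a Fréchet law. We also find the exact first-order behavior of $L_n(t)$ throughout the warm regime and at the transition between cold and warm gas.

**1. Introduction.** Place $n$ equal particles on a line, give them random speeds, and let them attract each other and merge upon contact. For large $n$ there is a deterministic critical time $T^*$ before which all clusters are microscopic. The progress of aggregation is measured by $L_n(t)$, the number of particles in the largest cluster.

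Lifshits and Shi [11] considered initial speeds $\sigma_nu_i$, where the $u_i$ are i.i.d., centered and of unit variance. For $\sigma_n=1$ and $t<T^*$ they showed that, with probability tending to one,
$$(c_1(t)-\varepsilon)\,n^{2/3}(\log n)^{1/3}\le L_n(t)\le (c_2(t)+\varepsilon)\,n^{2/3}(\log n)^{1/3},$$
where $c_2(t)=(20/3)^{1/3}c_1(t)$. Their upper bound requires seven moments. They obtained similar bounds for $n^{-1}\log n\ll\sigma_n\ll n^{1/2}$, with different logarithmic factors on the two sides. For $\sigma_n\asymp n^{-1}\log n$, where the warm gas turns into a cold one, they found the order $\log n$ with unspecified constants.

Our main result is the limit distribution of $L_n(t)$. For constant $\sigma_n$ it reads
$$L_n(t)=\ell\Big(\mu-\frac{2\omega}{\mu}+\frac{\log(128\pi\mu)+2G_n}{\mu^2}\Big),\qquad \mathbb P(G_n\le x)\to\exp(-e^{-x}).$$
Here $\ell\asymp n^{2/3}$ and $\mu\asymp(\log n)^{1/3}$ are explicit, and $\omega=2.9458\ldots$ comes from the first Airy zero. The law holds under a tail condition slightly weaker than a finite third moment. This condition is necessary, even for the leading term to be correct. The law extends to variable temperatures and to times approaching $T^*$. We also replace the two-sided bounds of Theorems 3.5 and 3.7 in [11] by limits, under the assumptions made there.

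The closest later work known to us is by Zakharova [14], who gives sharp upper and lower bounds on $L_n(t)$ for $\sigma_n=1$ under polynomial moments. We had access only to the abstract of that paper, and so we claim no priority for growth rates or leading constants at constant temperature. Kuoza and Lifshits [10] found the order of $L_n(t)$ for speeds attracted to a stable law. Vysotsky [13] used a localization property to study the number of clusters in a cold gas. We know of no earlier limit law for the fluctuations of $L_n(t)$ in a warm gas.

We rely on Groeneboom's description [6, 7] of the convex minorant of Brownian motion with parabolic drift. The resulting length density and its tail also appear in work on ballistic aggregation [5]. Gumbel laws for other functionals of this minorant are due to Hooghiemstra and Lopuhaä [8] and to Durot, Kulikov and Lopuhaä [3]. The latter authors also bound the spacings between vertices, and they compare locations of maxima by slightly changing the parabola. We use a version of that device for lengths of faces. It overcomes the main obstacle here: the length of a face is not a continuous function of the path.

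Section 2 fixes the model and Section 3 states the results. Section 4 contains the deterministic tools, and the proofs are in Section 5.

**2. Systems of sticky particles.**

2.1. *Dynamics.* The particles have mass $\rho/n$ and are numbered from left to right. Two masses $m,m'$ attract each other with force $\gamma mm'$, whatever their distance. Colliding particles merge, conserving mass and momentum. The size of a cluster is the number of initial particles in it. We write $L_n(t)=L_n^{(1)}(t)\ge L_n^{(2)}(t)\ge\cdots$ for the ranked sizes at time $t$. The critical time is $T^*=(\gamma\rho)^{-1/2}$.

2.2. *Initial data.* The initial speeds are $\sigma_nu_i$, where $\sigma_n>0$ and the $u_i$ are independent copies of a variable $u$ with $\mathbb Eu=0$ and $\mathbb Eu^2=1$. Put
$$q(y)=\mathbb P(|u|>y),\qquad S_j=u_1+\dots+u_j,\qquad M_n=\max_{i\le n}|u_i|.$$
We say that $u$ has an *exponential moment* if $\mathbb Ee^{a|u|}<\infty$ for some $a>0$.

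The initial positions are independent of the speeds and have the form
$$x_i(0)=\frac{\lambda_n}{n}(\xi_1+\dots+\xi_i).$$
This covers the three models of [11].

- *Lattice model:* $\xi_i=1$ and $\lambda_n=1$.
- *Poisson model:* the $\xi_i$ are independent standard exponential variables and $\lambda_n=1$.
- *I.i.d. model:* the $\xi_i$ are as in the Poisson model and $\lambda_n=n/(\xi_1+\dots+\xi_{n+1})$. The positions then form an ordered uniform sample from $[0,1]$, and $\lambda_n=1+O_P(n^{-1/2})$.

All our theorems apply to all three models.

2.3. *Scales.* For $t\in(0,T^*)$, possibly depending on $n$, set
$$r=\gamma\rho t^2,\qquad\kappa=1-r,\qquad\tau=n\sigma_nt,$$
$$\ell=(2\tau/\kappa)^{2/3},\qquad N=n/\ell,\qquad\mu=(6\log N)^{1/3}.$$
Let $-\omega_1>-\omega_2>\cdots$ be the zeros of the Airy function $\mathrm{Ai}$, and let $\omega=2^{1/3}\omega_1$. The centering is
$$b_N=\mu-\frac{2\omega}{\mu}+\frac{\log(128\pi\mu)}{\mu^2}.$$
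For fixed $t$, the condition $N\to\infty$ means $\sigma_n=o(n^{1/2})$. In that case
$$\ell\mu\sim c_1(t)(n\sigma_n)^{2/3}\big(\log(n/\sigma_n^2)\big)^{1/3},\qquad c_1(t)=2(t/\kappa)^{2/3},\tag{2.1}$$
which is the lower bound in Theorem 3.5 of [11].

The abbreviation w.h.p. means "with probability tending to one". Positive constants $c,C$ in estimates may change from line to line.

**3. Main results.**

3.1. *Fluctuations of the largest clusters.* For $p>2$ consider the tail condition
$$q(y)=o\big(y^{-p}(\log y)^{2p/3}\big),\qquad y\to\infty.\tag{3.1}$$
It holds in particular if $\mathbb E|u|^p<\infty$. Let $\Pi$ be a Poisson process on $\mathbb R$ with intensity $e^{-x}dx$, and let $\Pi_1>\Pi_2>\cdots$ be its points.

THEOREM 3.1. *Let $t=t_n\in(0,T^*)$ and $N\to\infty$. Assume one of the following:*

(E) *$u$ has an exponential moment and $\ell/(\log n)^{14/3}\to\infty$;*

(T) *for some $p>2$, condition (3.1) holds and $\liminf\ell/n^{2/p}>0$.*

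*In the Poisson and i.i.d. models assume also that $\kappa\sqrt\ell/\mu^7\to\infty$. Then, for every $k$,*
$$\Big(\frac{\mu^2}{2}\Big(\frac{L_n^{(j)}(t)}{\ell}-b_N\Big)\Big)_{j\le k}\longrightarrow(\Pi_j)_{j\le k}\quad\text{in distribution}.\tag{3.2}$$
*In particular, $\mathbb P\big(L_n(t)\le\ell(b_N+2x\mu^{-2})\big)\to\exp(-e^{-x})$.*

For fixed $t$ the extra assumption is automatic. The temperature restriction is then $n\sigma_n\gg(\log n)^7$ in (E) and $\sigma_n\ge\varepsilon n^{3/p-1}$ in (T).

Next let $\sigma_n$ be constant, and let (3.1) hold with $p=3$. Since $\kappa\sqrt\ell=2N\sigma_nt$, the theorem applies to every sequence $t_n\uparrow T^*$ with $n(T^*-t_n)^2\to\infty$. This is the range of times treated for the cold gas in Theorem 3.4 of [11].

3.2. *The role of fast particles.* Condition (3.1) cannot be weakened.

THEOREM 3.2. *Fix $t\in(0,T^*)$, $p>2$ and $\sigma>0$, and let $\sigma_n=\sigma n^{3/p-1}$. The following are equivalent:*

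(i) *condition (3.1) holds;*

(ii) *the convergence (3.2) holds for every $k$;*

(iii) *$L_n(t)/(\ell\mu)\to1$ in probability.*

Constant temperature corresponds to $p=3$. When (3.1) fails, the fastest particle competes with the collective fluctuation of many particles.

THEOREM 3.3. *Fix $t\in(0,T^*)$ and let $n^{-1}\ll\sigma_n\ll n^{1/2}$. If $q$ is regularly varying with index $-p<-2$, then*
$$\frac{L_n(t)}{\max\{\ell\mu,\ (2\tau M_n/\kappa)^{1/2}\}}\to1\quad\text{in probability}.$$

For example, let $\sigma_n$ be constant and put $a_n=\inf\{y:q(y)\le1/n\}$. If $2<p<3$, the classical limit law for $M_n/a_n$ gives
$$\mathbb P\big(L_n(t)\le x(2\tau a_n/\kappa)^{1/2}\big)\to\exp(-x^{-2p}),\qquad x>0.$$
If $q(y)\sim Cy^{-3}\log^2y$, then $L_n(t)/(\ell\mu)$ converges in law to the maximum of $1$ and a Fréchet variable.

3.3. *Low temperatures.* The leading term remains valid below the range of (E).

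THEOREM 3.4. *Fix $t\in(0,T^*)$. If $u$ has an exponential moment and $n^{-1}\log n\ll\sigma_n\ll n^{1/2}$, then $L_n(t)/(\ell\mu)\to1$ in probability.*

By (2.1), the lower bound in Theorem 3.5 of [11] is therefore exact in its entire range.

At $\sigma_n\asymp n^{-1}\log n$ the answer depends on the laws of both speeds and spacings. Put
$$\psi(z)=\log\mathbb Ee^{zu}\in[0,\infty],\qquad\chi(z)=-\log\mathbb Ee^{-z(\xi_1-r)}\quad(z\ge0).$$
Thus $\chi(z)=\kappa z$ in the lattice model, and $\chi(z)=\log(1+z)-rz$ in the other two. Define
$$\Psi(w)=\sup_\phi\int_0^1\big[\chi(\phi(s))-\psi(w\phi'(s))\big]\,ds,$$
where $\phi$ runs over concave Lipschitz functions with $\phi(0)=\phi(1)=0$.

THEOREM 3.5. *Fix $t\in(0,T^*)$. If $u$ has an exponential moment and $\tau/\log n\to c_0\in(0,\infty)$, then*
$$\frac{L_n(t)}{\log n}\to x^*:=\inf\{x>0:\ x\Psi(c_0/x)>1\}\in(0,\infty)\quad\text{in probability}.$$

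This formula links the two phases. For exponential spacings, $\Psi(0)=r-1-\log r$, so setting $c_0=0$ returns the cold gas constant of [11]. For Gaussian speeds on the lattice, $\Psi(w)=\kappa^2/(24w^2)$, so that $x^*\log n\sim\ell\mu$.

We do not determine the fluctuations when $n\sigma_n=O((\log n)^7)$, and we do not claim that the exponent $7$ is optimal.

**4. Barycenters and convex minorants.** For a continuous function $f$ and an interval $I=[\alpha,\beta]$, let
$$f^I(s)=f(s)-\frac{\beta-s}{\beta-\alpha}f(\alpha)-\frac{s-\alpha}{\beta-\alpha}f(\beta),\qquad s\in I.$$
This operation is linear, vanishes on affine functions, and satisfies $|f^I|\le\operatorname{osc}_If$. For the parabola $Q(s)=s^2$ we have $Q^I(s)=-(s-\alpha)(\beta-s)$.

Call $I$ *collapsed* for $f$ if $f^I\ge0$ on $I$. A *face* of $f$ is a maximal nondegenerate interval on which the greatest convex minorant $\check f$ is affine. The domain of $f$ will be a compact interval, or $\mathbb R$ with $f$ growing superlinearly. We write $\mathcal L(f)$ for the length of the longest face.

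LEMMA 4.1. *Every face is collapsed. If $f^I(s)\ge0$ at an interior point $s$ of $I$, then $\check f$ is affine near $s$. Consequently, a subinterval of $I$ on which $f^I\ge0$ lies in a single face.*

PROOF. The minorant touches $f$ at the ends of a face, which gives the first claim. It is affine near every point where $\check f<f$. If $\check f(s)=f(s)$ and $f^I(s)\ge0$, then $\check f^I(s)\ge0$, and convexity forces $\check f$ to be affine on $I$. $\square$

The connection with the gas is the barycenter method of [4, 12]. Put
$$Z_i=nx_i(0)+\tau u_i-ri,\qquad Y(j)=Z_1+\dots+Z_j,$$
and interpolate $Y$ linearly on $[0,n]$.

PROPOSITION 4.2. *The particles $\alpha+1,\dots,\beta$ form a cluster at time $t$ if and only if $[\alpha,\beta]$ is a face of $Y$.*

PROOF. Up to a common additive constant, $Z_i/n$ is the position that particle $i$ would reach at time $t$ with its initial acceleration and no collisions. By Proposition 4.3 and (4.5) of [11], particles $j$ and $j+1$ have merged by time $t$ if and only if, for some integers $\alpha<j<\beta$, the average of $Z$ over $(\alpha,j]$ is at least its average over $(j,\beta]$. This inequality says that $Y^{[\alpha,\beta]}(j)\ge0$. By Lemma 4.1, such $\alpha,\beta$ exist exactly when $j$ is interior to a face. $\square$

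An arbitrarily small perturbation can split a face. A slight flattening of the path prevents this.

LEMMA 4.3. *Let $0<\theta<1/2$, and let $I=[\alpha,\beta]$ be a face of $f$ of length $m$. If $|D^I|\le\theta^2m^2/2$, then the middle part $[\alpha+\theta m,\beta-\theta m]$ lies in a face of $f+D-\theta Q$.*

PROOF. On the middle part,
$$(f+D-\theta Q)^I(s)\ge\theta(s-\alpha)(\beta-s)-\theta^2m^2/2\ge0.$$
Apply Lemma 4.1. $\square$

The next lemma describes the effect of one fast particle.

LEMMA 4.4. *Let $f=Q+J+D$ and $I=[\alpha,\beta]$, with $|I|=m$. Suppose that $J$ is monotone on $I$ with total variation $H$, and that $|D^I|\le d$.*

(i) *If $I$ is collapsed and $d\le2\delta m^2$, where $0<\delta<1$, then $H\ge(1-3\sqrt\delta)m^2$.*

(ii) *Suppose $H\ge m^2$, and $J$ is either nondecreasing and constant on $[\alpha+\varepsilon,\beta]$, or nonincreasing and constant on $[\alpha,\beta-\varepsilon]$. Then $\mathcal L(f)\ge m-\sqrt d-\varepsilon$.*

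PROOF. By reflection we may assume that $J$ is nondecreasing. Then $J^I(s)\le H(\beta-s)/m$. In case (i), evaluating $f^I$ at $s=\beta-\sqrt\delta\,m$ gives
$$0\le-\sqrt\delta(1-\sqrt\delta)m^2+\sqrt\delta H+2\delta m^2,$$
as required. In case (ii), $J^I(s)=H(\beta-s)/m$ for $s\ge\alpha+\varepsilon$, so $f^I(s)\ge(\beta-s)^2-d$ there. Apply Lemma 4.1. $\square$

**5. Proofs.**

5.1. *Long faces of Brownian motion with parabolic drift.* Let $W$ be a two-sided Wiener process and $X=W+Q$. Since $X(k+\cdot)$ has the law of $X$ up to an affine function, the faces of $X$ form a stationary family. They are the jumps of
$$V(a)=\operatorname*{argmin}_s\{W(s)+(s-a)^2\}.$$

FACT 5.1 (Groeneboom [6]; see Section 2 of [7]). Define $G$ and $\Theta$ by
$$\int e^{izx}G(x)\,dx=\frac{2^{1/3}}{\mathrm{Ai}(i2^{-1/3}z)},\qquad\Theta(m)=2\sum_{j\ge1}e^{-2^{1/3}\omega_jm}.$$
Then $V$ is a pure jump Markov process, and $V(a)-a$ has density $G(x)G(-x)/2$. Given $V(a)=a+x$, jumps of size in $dm$ occur at rate $2m\Theta(m)G(x+m)G(x)^{-1}dm$.

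Let $\Lambda(m)$ be the expected number of faces of $X$ that are longer than $m$ and have left end in $[0,1)$.

LEMMA 5.2. *As $m\to\infty$, $\Lambda(m)\sim8\sqrt{2\pi m}\,\exp(-m^3/6-\omega m)$.*

PROOF. By Fact 5.1, the mean number of jumps at a time in $da$, from a point in $a+dx$, with size in $dm$, is
$$m\Theta(m)G(-x)G(x+m)\,da\,dx\,dm.$$
Integrating over $0\le a+x<1$, we obtain
$$-\Lambda'(m)=m\Theta(m)(G*G)(m).\tag{5.1}$$
Fourier inversion gives
$$(G*G)(m)=\frac1{2\pi i}\int_{\operatorname{Re}z=0}\frac{2^{2/3}e^{-zm}}{\mathrm{Ai}(2^{-1/3}z)^2}\,dz.$$
In the closed right half-plane $\mathrm{Ai}$ has no zeros, and $\mathrm{Ai}(z)^{-2}\sim4\pi z^{1/2}\exp(\frac43z^{3/2})$ uniformly as $|z|\to\infty$. We may thus move the contour to $z=m^2(1+iy)/2$, $y\in\mathbb R$. This yields
$$(G*G)(m)=m^3\int_{\mathbb R}(1+o(1))(1+iy)^{1/2}e^{m^3\Phi(y)}dy,\qquad\Phi(y)=\frac{(1+iy)^{3/2}}3-\frac{1+iy}2,$$
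where the $o(1)$ is uniform in $y$. We have $\Phi(y)=-1/6-y^2/8+O(|y|^3)$ near zero, and $\operatorname{Re}\Phi(y)\le-1/6-c\min(y^2,|y|^{3/2})$ everywhere. Laplace's method gives
$$(G*G)(m)\sim2\sqrt{2\pi}\,m^{3/2}e^{-m^3/6}.$$
Insert this and $\Theta(m)\sim2e^{-\omega m}$ into (5.1) and integrate. $\square$

If $m=b_N+(2x+o(1))\mu^{-2}$, then $m^3/6+\omega m=\log N+\frac12\log(128\pi\mu)+x+o(1)$. Hence
$$N\Lambda(m)\to e^{-x}.\tag{5.2}$$

LEMMA 5.3. *Let $m\ge1$, and consider intervals collapsed for $X$.*

(a) *The probability that one of length at least $m$ meets $[0,1]$ is at most $\exp(-m^3/6+Cm^{3/2})$.*

(b) *The probability that $[0,20m]$ contains two of length at least $m$ with disjoint interiors is at most $\exp(-m^3/3+Cm^{3/2})$.*

PROOF. The variable $U_I=(12/|I|^3)^{1/2}\int_IW^I$ is standard normal. Since $\int_IQ^I=-|I|^3/6$, a collapsed interval satisfies $U_I\ge(|I|^3/3)^{1/2}$.

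Let $I$ range over intervals of length at least $m$ in a fixed window of length $20m$. Then $|U_I|\le(12/m)^{1/2}\operatorname{osc}W$, with the oscillation taken over the window. So $\mathbb E\sup|U_I|\le C$. Gaussian concentration gives
$$\mathbb P\big(\sup U_I\ge(m^3/3)^{1/2}\big)\le\exp(-m^3/6+Cm^{3/2}).$$
Summing over the ranges $2^jm\le|I|\le2^{j+1}m$, $j\ge0$, proves (a).

For (b), apply the same argument to $(U_I+U_{I'})/\sqrt2$ at the level $(2m^3/3)^{1/2}$. This variable is standard normal when $I$ and $I'$ have disjoint interiors. $\square$

PROPOSITION 5.4. *Let $N\to\infty$ and $A=A_N\to1$, and consider $W+AQ$ restricted to $[0,N]$.*

(a) *Its longest face has length $(1+o_P(1))\mu$.*

(b) *Suppose $A=1+o(\mu^{-3})$, and let $m_N(x)=b_N+(2x+o(1))\mu^{-2}$. The numbers of faces longer than $m_N(x)$ converge to $\Pi(x,\infty)$ in distribution, jointly for any finite set of $x$.*

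PROOF. By Brownian scaling, multiplying all lengths by $A^{2/3}$ turns these faces into those of $X$ on $[0,A^{2/3}N]$. Also $b_{A^{2/3}N}=b_N+o(\mu^{-2})$. It therefore suffices to prove (b) for $A=1$.

Let $\zeta_k^0$ be the greatest length of a face of the unrestricted $X$ with left end in $[k,k+1)$, or zero if there is none. Define $\zeta_k$ in the same way from the restriction of $X$ to $[k-3\mu,k+3\mu]$. By Lemma 4.1, $\zeta_k=\zeta_k^0$ unless a collapsed interval of length at least $2\mu$ meets $[k,k+1]$. By Lemma 5.3(a), this exceptional event has probability at most $N^{-8+o(1)}$.

At most one face longer than $1$ starts in $[k,k+1)$. So (5.2) gives
$$\mathbb P(\zeta_k>m_N(x))\sim e^{-x}/N.$$
The variable $\zeta_k$ is independent of the family of all $\zeta_j$ with $|j-k|>6\mu$. For $0<|j-k|\le6\mu$, distinct faces have disjoint interiors, and Lemma 5.3(b) gives
$$\mathbb P(\zeta_j>m_N(x),\ \zeta_k>m_N(x))\le N^{-2+o(1)}.$$

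Fix $x_1<\dots<x_d$. Consider the indicators that $\zeta_k$, $0\le k<\lfloor N\rfloor$, falls into each of the $d$ disjoint intervals into which the points $m_N(x_i)$ divide $(m_N(x_1),\infty)$. By Theorem 2 of [1], their total variation distance from independent Poisson variables with the same means is bounded by a constant times two sums over dependent pairs. One is the sum of products of means, which is $O(\mu/N)$. The other is the sum of joint probabilities of distinct indicators, which is at most $N^{-1+o(1)}$. The counts therefore have the required Poisson limit.

Finally, w.h.p. $\zeta_k=\zeta_k^0$ for all these $k$. By Lemma 5.3(a), w.h.p. no collapsed interval of length at least $\mu/2$ meets $[0,1]\cup[N-1,N]$. On this event, the faces of length at least $\mu/2$ of the restriction to $[0,N]$ are exactly those of $X$ that start in $[0,\lfloor N\rfloor)$. $\square$

5.2. *Comparison of the gas with Brownian motion.* Define
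$$X_n(s)=\frac2{\kappa\ell^2}Y(\ell s),\qquad0\le s\le N.$$
By Proposition 4.2, the cluster sizes are $\ell$ times the lengths of the faces of $X_n$. Call $[(i-1)/\ell,i/\ell]$ the *cell* of particle $i$. We disregard additive affine functions from now on. Since $\kappa\ell^2/2=\tau\sqrt\ell$,
$$X_n(s)=Q(s)+\ell^{-1/2}S(\ell s)+D_0(s),\tag{5.3}$$
where $S$ is interpolated linearly and
$$D_0(s)=e(s)+\frac2{\kappa\ell^2}\int_0^{\ell s}\big(nx_{\lceil z\rceil}(0)-\lceil z\rceil\big)\,dz.$$
Here $e$ is the interpolation error of the parabola, so $0\le e\le\ell^{-2}$.

Throughout this subsection, $\delta\in(0,1/100)$ is fixed, $\ell\ge1$ and $N\to\infty$. We also fix a sequence $\nu=\nu_n$ with
$$\mu\le\nu\le N^{1/4},\qquad\ell\nu/\log N\to\infty.$$
Constants may depend on $\delta$. Perturbations are measured by
$$\|f\|=\sup\Big\{|I|^{-2}\max_I|f^I|:\ I\subset[0,N],\ |I|\ge\delta\nu\Big\}.$$

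LEMMA 5.5. *We have $\|D_0\|=O_P(\varepsilon_n)$, where*
$$\varepsilon_n=\frac1{(\ell\nu)^2}+\frac1\kappa\Big(\frac{\log N}{\ell\nu}\Big)^{1/2}.$$
*In the lattice model the second term is omitted.*

PROOF. The first term accounts for $e$. Put $T_i=\sum_{j\le i}(\xi_j-1)$, and divide the indices into at most $N$ blocks of $k_0=\lceil\delta\ell\nu\rceil$ indices. Since $\log N=o(k_0)$, the exponential maximal inequality shows that w.h.p. $T$ oscillates by at most $C(k_0\log N)^{1/2}$ on every block.

An interval $I$ with $|I|\ge\delta\nu$ meets the cells of at most $C\ell|I|/k_0$ blocks. Moreover,
$$nx_i(0)-i=\lambda_nT_i+(\lambda_n-1)i,\qquad\lambda_n-1=O_P(k_0^{-1/2}).$$
Hence the derivative of $D_0-e$ oscillates on $I$ by $|I|\,O_P\big(\kappa^{-1}(\log N/k_0)^{1/2}\big)$, uniformly in $I$. It remains to use $|f^I|\le|I|\operatorname{osc}_If'$. $\square$

FACT 5.6. Let $Y_i$ be i.i.d. centered variables with variance $v^2$, and put $\Delta=\max_{j\le n}|Y_1+\dots+Y_j-vB(j)|$, where $B$ is a Wiener process.

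(a) ([9]) If $Y_1$ has a fixed law with an exponential moment, there is a coupling with $\Delta=O_P(\log n)$.

(b) ([15]) For every $a>2$ there is a coupling with $\mathbb E\Delta^a\le C_an\mathbb E|Y_1|^a$, where $C_a$ depends only on $a$.

Put $h=\sqrt\ell\,\nu^2$. To treat polynomial tails we use the following condition.

(R) For some function $\bar q$, regularly varying with index $-p<-2$, we have $q(y)\le\bar q(y)$ for large $y$, and $n\bar q(h)=O(1)$.

LEMMA 5.7. *In each of the two cases below there is a coupling in which*
$$X_n=vW+Q+D+J,$$
*where $v$ is deterministic and $W$ is a Wiener process.*

(a) *If $u$ has an exponential moment, then $v=1$, $J=0$ and $\|D\|=O_P(\varepsilon_n+h^{-1}\log n)$.*

(b) *Under* (R), *$v=1+O(n^{-c})$ and $\|D\|=O_P(\varepsilon_n+N^{-c})$. The function $J$ is continuous and linear on cells, and its slope vanishes outside a random set of marked cells. Its largest absolute increment $H$ over a cell satisfies*
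$$|H-M_n/\sqrt\ell|\le\nu^2N^{-c},\qquad H=O_P(\nu^2).\tag{5.4}$$
*W.h.p. the marked cells are at distance at least $\sqrt N$ from each other and from $0$ and $N$. W.h.p. every $I$ that meets a marked cell and has $|I|\ge\delta\nu$ satisfies*
$$|W^I|\le\delta|I|^2.\tag{5.5}$$

PROOF. We take $W(s)=\ell^{-1/2}B(\ell s)$. On $[0,n]$, the process $B$ differs from its linear interpolation by $O_P(\sqrt{\log n})$. A uniform error $\Delta$ in the random walk contributes at most $C\Delta/h$ to $\|D\|$. Part (a) now follows from (5.3), Lemma 5.5 and Fact 5.6(a).

For (b), put $\eta=\delta^5/(7(p+1))$ and $y=hN^{-\eta}$. Condition (R) implies $h\ge n^{1/(p+1)}$ for large $n$, so $y\ge n^c$. Potter's bounds and Karamata's theorem [2] give
$$nq(y)\le n\bar q(y)\le CN^{\eta(p+1)}=CN^{\delta^5/7},\tag{5.6}$$
$$n\mathbb E\big[|u|^{p+2};|u|\le y\big]\le Cny^{p+2}\bar q(y)\le Ch^{p+2}N^{-\eta}.\tag{5.7}$$

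Let the $u_i'$ be i.i.d. with the law of $u$ given $|u|\le y$, and let $v^2$ be their variance. As $u$ has a moment of order greater than two, $v=1+O(n^{-c})$. Couple the centered sums of the $u_i'$ with $vB$ by Fact 5.6(b). By (5.7), the error is $O_P(hN^{-\eta/(p+2)})$. The centering changes only an affine term.

Independently of all this, mark each particle with probability $q(y)$. For a marked particle, draw $u_i$ afresh from the law of $u$ given $|u|>y$. For the others, set $u_i=u_i'$. The $u_i$ are then i.i.d. with the correct law. Let $J$ be the interpolation of $\ell^{-1/2}\sum_{i\le\ell s}(u_i-u_i')$. This gives the decomposition and the bound on $\|D\|$.

Since $|u_i'|\le y$, we have $|H\sqrt\ell-M_n|\le y$. Also $M_n=O_P(h)$, because $\limsup n\bar q(Kh)\le CK^{-p}$ for each fixed $K$. This proves (5.4).

The expected number of pairs of marked cells within distance $\sqrt N$ is $O(N^{-1/2}(nq(y))^2)$. The expected number of marked cells within that distance of an endpoint is $O(N^{-1/2}nq(y))$. Both tend to zero by (5.6).

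Finally, fix a cell with left end $s_0$. If (5.5) fails for an interval that meets it and has length in $[m,2m]$, where $m\ge\delta\nu$, then
$$\sup_{|s-s_0|\le4m}|W(s)-W(s_0)|>\delta m^2/2.$$
This event has probability at most $4\exp(-\delta^2m^3/32)$. Summing over $m=2^j\delta\nu$ and using $\nu^3\ge6\log N$, we get at most $CN^{-\delta^5/6}$. The marks are independent of $W$, so (5.6) completes the proof. $\square$

In case (a) we put $H=0$ and mark no cells.

PROPOSITION 5.8. *In either case of Lemma 5.7, let $\theta=\theta_n\to0$ be positive numbers such that $\|D\|\le\theta^2/2$ w.h.p. Put $X^\pm=vW+(1\pm\theta)Q$ on $[0,N]$. Then w.h.p. the following statements hold.*

(a) *Every face of $X^+$ of length at least $\delta\nu$ has its middle part in a face of $X_n$.*

(b) *Every face of $X_n$ of length $m\ge\delta\nu$ has its middle part in a face of $X^-$, or else satisfies $(1-3\sqrt\delta)m^2\le H$.*

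(c) *If $\sqrt H\ge\delta\nu$, then $\mathcal L(X_n)\ge(1-2\sqrt\delta)\sqrt H$.*

PROOF. Let $|I|=m\ge\delta\nu$. If $I$ meets no marked cell, then $J^I=0$. For such faces, (a) and (b) follow from Lemma 4.3, applied to $X^+$ with perturbation $D+J$ and to $X_n$ with perturbation $-D-J$.

Suppose that $I$ meets a marked cell. By (5.5), both $|vW^I|$ and $|(vW+D)^I|$ are at most $2\delta m^2$. At the midpoint of $I$ we have $Q^I=-m^2/4$. Hence $I$ is not a face of $X^+$, which proves (a).

If $I$ meets $j\ge2$ marked cells, then $m\ge j\sqrt N/2$. Therefore
$$|J^I|\le jH\le4Hm^2/N\le\delta m^2$$
w.h.p., by (5.4). The midpoint again shows that $I$ is not a face of $X_n$. If $I$ meets exactly one marked cell, then $J$ is monotone on $I$, and Lemma 4.4(i) proves (b).

For (c), take a cell on which $J$ has increment $\pm H$. Let $I$ have length $\sqrt H$, beginning with this cell if the increment is positive and ending with it otherwise. Since $\sqrt H=o_P(\sqrt N)$, w.h.p. $I$ lies in $[0,N]$ and meets no other marked cell. Lemma 4.4(ii) gives
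$$\mathcal L(X_n)\ge(1-\sqrt{2\delta})\sqrt H-1/\ell.$$
This suffices because $\ell\nu\to\infty$. $\square$

The faces of $X^\pm$ are those of $W+v^{-1}(1\pm\theta)Q$, so Proposition 5.4 applies to them. In particular,
$$\mathcal L(X^\pm)=(1+o_P(1))\mu.\tag{5.8}$$

5.3. *Proof of Theorem* 3.1. Take $\nu=\mu$. The assumptions give $\varepsilon_n=o(\mu^{-6})$; note that the second term of $\varepsilon_n$ has order $\mu/(\kappa\sqrt\ell)$.

Under (E), we have $\mu^3\le6\log n$ and hence $h^{-1}\log n=o(\mu^{-6})$. We use Lemma 5.7(a).

Under (T), let $\bar q(y)=y^{-p}(\log y)^{2p/3}$. Then
$$n\bar q(h)\le Cn\ell^{-p/2}(\log n/\log N)^{2p/3}=O(1).$$
Indeed, if $\ell\le n^{1/2+1/p}$, both factors are bounded. Otherwise $n\ell^{-p/2}$ decays as a power of $n$. So (R) holds, and we use Lemma 5.7(b). Moreover, (3.1) gives $nq(Kh)\to0$ for every $K>0$. By (5.4), $H=o_P(\mu^2)$.

In both cases $\|D\|=o_P(\mu^{-6})$ and $v=1+o(\mu^{-3})$. We can thus choose $\theta=o(\mu^{-3})$ in Proposition 5.8. W.h.p. the second alternative in its part (b) does not occur.

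Let $K_n(m)$ and $K^\pm(m)$ count the faces of $X_n$ and $X^\pm$ that are longer than $m$. For $m=b_N+2x\mu^{-2}$ we claim that w.h.p.
$$K^+\big(m/(1-2\theta)\big)\le K_n(m)\le K^-\big((1-2\theta)m\big).\tag{5.9}$$
Proposition 5.8 maps the faces counted on the left to those counted in the middle, and the latter to those counted on the right. If either map failed to be injective, $X^-$ would have a face of length at least $2(1-2\theta)m$. This is excluded by (5.8), and (5.9) follows.

Since $\theta m=o(\mu^{-2})$, Proposition 5.4(b) shows that both outer terms in (5.9) converge in law to $\Pi(x,\infty)$. Integer variables that are ordered w.h.p. and have the same limit law coincide w.h.p. Hence $K_n(m)$ equals the left-hand side w.h.p., simultaneously for any finite set of $x$. These counts therefore converge jointly to $\Pi(x,\infty)$. As $L_n^{(j)}(t)\le\ell m$ if and only if $K_n(m)<j$, we obtain (3.2). $\square$

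5.4. *Proof of Theorem* 3.2. Here $\ell$ is a constant multiple of $n^{2/p}$. Theorem 3.1 shows that (i) implies (ii), and (ii) clearly implies (iii).

Suppose that (i) fails. Take $\nu=\mu$, so that $h=h_n\sim Cn^{1/p}(\log n)^{2/3}$. There are $y_k\to\infty$ with $q(y_k)\ge cy_k^{-p}(\log y_k)^{2p/3}$. Let $n_k$ be the largest $n$ with $16h_n\le y_k$. Then $y_k\sim16h_{n_k}$, and so $\liminf_kn_kq(16h_{n_k})>0$.

We may assume that $\pi_n=\mathbb P(u>16h)$ satisfies $n\pi_n\ge c$ along a subsequence. The case of the negative tail is its mirror image. Let $\mathcal N$ count the indices $i\le n/2$ for which
$$u_i>16h\quad\text{and}\quad\max_{j\le4\ell\mu}|S_{i+j}-S_i|\le h.$$
The second event is independent of the first. By Kolmogorov's inequality, it fails with probability at most $4\mu^{-3}$. Thus
$$\mathbb E\mathcal N\sim n\pi_n/2,\qquad\mathbb E\mathcal N^2\le n\pi_n+(n\pi_n)^2.$$
By the Cauchy–Schwarz inequality, $\mathbb P(\mathcal N>0)$ is bounded away from zero along the subsequence.

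Given such an index $i$, let $I$ be the interval of length $m=4\mu$ that begins with its cell. In (5.3), take as $J$ the contribution of $u_i$, whose increment exceeds $m^2$. The other speeds contribute a function whose oscillation on $I$ is at most $2\mu^2$. Lemma 5.5 gives $\|D_0\|=o_P(1)$. Outside an event of vanishing probability, Lemma 4.4(ii) therefore applies with $d=9\mu^2/4$. It yields
$$L_n(t)/\ell\ge5\mu/2-1/\ell\ge2\mu.$$
So (iii) fails. $\square$

5.5. *Proof of Theorem* 3.3. Take $\nu^2=\max\{\mu^2,a_n/\sqrt\ell\}$ and $\bar q=q$. Since $a_n=n^{1/p+o(1)}$, we have $\nu\le N^{1/4}$ for large $n$, and $\ell\nu\ge a_n^{1/2}\ge n^c$. Hence $\varepsilon_n\to0$. Also $h\ge a_n$, so (R) holds.

Proposition 5.8 and (5.8) show that, for each fixed $\delta$, w.h.p.
$$(1-2\sqrt\delta)\max\{\mu,\sqrt H\}-\delta\nu\ \le\ \frac{L_n(t)}\ell\ \le\ \frac{\max\{\mu,\sqrt H\}}{1-3\sqrt\delta}+\delta\nu.$$
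By (5.4), we can replace $\sqrt H$ by $(M_n/\sqrt\ell)^{1/2}$ with an error $o(\nu)$. Regular variation gives $a_n/M_n=O_P(1)$, so
$$\nu=O_P\big(\max\{\mu,(M_n/\sqrt\ell)^{1/2}\}\big).$$
Let $\delta\to0$ and note that $\ell(M_n/\sqrt\ell)^{1/2}=(2\tau M_n/\kappa)^{1/2}$. $\square$

5.6. *Proof of Theorem* 3.4. Take $\nu=\mu$. The assumptions give $N\to\infty$ and $\ell\gg(\log n)^{2/3}$. Thus $\ell\mu/\log N\to\infty$ and $\varepsilon_n\to0$.

We also have $h^{-1}\log n\to0$. If $\ell\le\sqrt n$, then $\mu^3\asymp\log n$ and this quantity is $O((\log n)^{1/3}/\sqrt\ell)$. If $\ell>\sqrt n$, it is at most $n^{-1/4}\log n$.

By Lemma 5.7(a), $\|D\|=o_P(1)$. Proposition 5.8, with $H=0$, gives w.h.p.
$$(1-2\theta)\mathcal L(X^+)\le L_n(t)/\ell\le\mathcal L(X^-)/(1-2\theta)$$
for some $\theta\to0$. Now apply (5.8). $\square$

5.7. *Proof of Theorem* 3.5. Let $R_u$ and $R_\xi$ be the Cramér rate functions of $u$ and $\xi_1$.

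The function $\Psi$ is nonincreasing, because $\psi$ is convex with its minimum at zero. It is positive, as one sees by taking for $\phi$ a small multiple of $s(1-s)$. So $x^*<\infty$. Next, $\chi(z)\le\kappa z$ and $\int\phi=\int(1/2-s)\phi'$. These give
$$\Psi(w)\le\int_0^1R_u\big(\kappa(1/2-s)/w\big)\,ds,$$
which is bounded for large $w$. So $x^*>0$.

*Upper bound.* Let $x>x_1>x^*$. Define $\chi_\varepsilon$ like $\chi$, with $(1-\varepsilon)\xi_1$ in place of $\xi_1$. Since $x_1\Psi(c_0/x_1)>1$, we can choose $\phi$ and $\varepsilon>0$ such that
$$\int_0^1\big[\chi_\varepsilon(\phi)-\psi(c_0\phi'/x_1)\big]\,ds>1/x_1.\tag{5.10}$$

Let $k\ge x\log n$, so that $\tau/k\le c_0/x_1$ for large $n$. Put $\phi_j=\phi(j/k)$ and $\Delta_j=\phi_j-\phi_{j-1}$. The $\Delta_j$ are nonincreasing and sum to zero. If $I=[i,i+k]$ is a face of $Y$, summation by parts gives
$$\sum_{j=1}^k\Delta_jZ_{i+j}=\sum_{j=1}^{k-1}(\Delta_j-\Delta_{j+1})Y^I(i+j)\ge0.$$
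On the event $\{\lambda_n\ge1-\varepsilon\}$, which holds w.h.p., this implies
$$\tau\sum_{j=1}^k\Delta_ju_{i+j}-\sum_{j=1}^{k-1}\phi_j\big((1-\varepsilon)\xi_{i+j+1}-r\big)\ge0.$$
By the exponential Chebyshev inequality, the last event has probability at most
$$\exp\Big(\sum_j\psi(\tau\Delta_j)-\sum_j\chi_\varepsilon(\phi_j)\Big).$$
Jensen's inequality bounds the first sum by $k\int\psi(c_0\phi'/x_1)$. The second sum equals $k(\int\chi_\varepsilon(\phi)+o(1))$. By (5.10), the probability is at most $e^{-k/x_1}$ for large $n$. Summing over $i$ and $k$, we get
$$\mathbb P(L_n(t)\ge x\log n)\le o(1)+Cn^{1-x/x_1}\to0.$$

*Lower bound.* Let $0<x<x_1<x^*$, and put $w=c_0/x$ and $w_1=c_0/x_1$. Then $\Psi(w)\le\Psi(w_1)\le1/x_1$. Fix $a\in(1/x_1,1/x)$ and $\varepsilon\in(0,1/2)$. For step functions $f,g$ on $[0,1]$, define
$$\mathcal R(f,g)=\int_0^1\big[R_\xi(f)+R_u(g)\big],\qquad F_{f,g}(s)=\int_0^s\Big[\int_0^z(f-r)+wg(z)\Big]dz.$$
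We first show that some pair $f,g$ satisfies
$$\mathcal R(f,g)<a\quad\text{and}\quad F_{f,g}^{[0,1]}>0\ \text{ on }[\varepsilon,1-\varepsilon].\tag{5.11}$$

Suppose not. In $C[\varepsilon,1-\varepsilon]\times\mathbb R$, the convex set of pairs $(F_{f,g}^{[0,1]},z)$ with $z\ge\mathcal R(f,g)$ is then disjoint from the open convex set $\{(D,z):D>0,\ z<a\}$. The Hahn–Banach theorem provides a finite nonnegative measure $\pi$ on $[\varepsilon,1-\varepsilon]$ and a number $\eta\ge0$, not both zero, such that
$$\int F_{f,g}^{[0,1]}\,d\pi-\eta\mathcal R(f,g)\le-\eta a\quad\text{whenever }\mathcal R(f,g)<\infty.$$
Let $\phi$ solve $-\phi''=\pi$ with $\phi(0)=\phi(1)=0$. It is concave and Lipschitz. Integration by parts gives
$$\int_0^1\big[w\phi'g-\phi(f-r)\big]-\eta\mathcal R(f,g)\le-\eta a.\tag{5.12}$$

Suprema over $f$ and $g$ can be taken pointwise in such integrals. To see this, restrict their values to finite sets. The maximizers are then step functions, because $\phi'$ is monotone and $\phi$ is unimodal. Now enlarge the sets and use monotone convergence.

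If $\eta>0$, normalize so that $\eta=1$. Taking the supremum in (5.12) gives $\int[\chi(\phi)-\psi(w\phi')]\ge a$. This contradicts $\Psi(w)\le1/x_1$.

If $\eta=0$, then $\int\phi>0$. For exponential spacings, the choice $f=r/2$, $g=0$ violates (5.12). In the lattice model, (5.12) says that $\int w\phi'g\le\kappa\int\phi$ for every $g$ of finite cost. Hence, for every $A>0$,
$$\int\psi(Aw_1\phi')\le A(w_1/w)\kappa\int\phi.$$
Testing $\Psi(w_1)$ with $A\phi$ and letting $A\to\infty$ gives $\Psi(w_1)=\infty$, again a contradiction. This proves (5.11).

Let $k=\lfloor x\log n\rfloor$, and split the particles into $\lfloor n/k\rfloor$ consecutive blocks of size $k$. Fix $\varepsilon'>0$. Call a block *good* if its partial sums of the $\xi_i$ and of the $u_i$, divided by $k$, stay within $\varepsilon'$ of $\int_0^sf$ and $\int_0^sg$ for $0\le s\le1$. For large $n$, a block is good with probability at least $e^{-ka}$.

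To verify this, consider a value $z$ of $g$. For any $\varepsilon''>0$, Cramér's lower bound provides $d$ and $C$ such that
$$\mathbb P\Big(|S_d/d-z|<\varepsilon'/2,\ \max_{i\le d}|u_i|\le C\Big)\ge e^{-d(R_u(z)+\varepsilon'')}.$$
Impose this event on successive groups of $d$ variables along the part of the block where $g=z$, and require the boundedly many remaining variables to be bounded. Do the same for the $\xi_i$. The total probability is at least $\exp(-k(\mathcal R(f,g)+2\varepsilon'')-O(1))$, which exceeds $e^{-ka}$ for small $\varepsilon''$ and large $k$.

The blocks are good independently of each other, and $(n/k)e^{-ka}\to\infty$ because $xa<1$. So w.h.p. some block $I=[i,i+k]$ is good. Since $\tau/k\to w$ and $\lambda_n\to1$ in probability, on this block
$$\sup_{0\le s\le1}\big|k^{-2}Y^I(i+ks)-F_{f,g}^{[0,1]}(s)\big|\le C\varepsilon'+o_P(1),$$
with $C$ independent of $\varepsilon'$. For small $\varepsilon'$, (5.11) and Lemma 4.1 give a cluster of size at least $(1-2\varepsilon)k$ w.h.p. Let $\varepsilon\to0$ and $x\uparrow x^*$. $\square$

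## REFERENCES

[1] Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* **17** 9–25.

[2] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation.* Cambridge Univ. Press.

[3] Durot, C., Kulikov, V. N. and Lopuhaä, H. P. (2012). The limit distribution of the $L_\infty$-error of Grenander-type estimators. *Ann. Statist.* **40** 1578–1608.

[4] E, W., Rykov, Yu. G. and Sinai, Ya. G. (1996). Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics. *Comm. Math. Phys.* **177** 349–380.

[5] Frachebourg, L., Martin, Ph. A. and Piasecki, J. (2000). Ballistic aggregation: a solvable model of irreversible many particles dynamics. *Physica A* **279** 69–99.

[6] Groeneboom, P. (1989). Brownian motion with a parabolic drift and Airy functions. *Probab. Theory Related Fields* **81** 79–109.

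[7] Groeneboom, P. (2011). Vertices of the least concave majorant of Brownian motion with parabolic drift. *Electron. J. Probab.* **16**; arXiv:1011.0028.

[8] Hooghiemstra, G. and Lopuhaä, H. P. (1998). An extremal limit theorem for the argmax process of Brownian motion minus a parabolic drift. *Extremes* **1** 215–240.

[9] Komlós, J., Major, P. and Tusnády, G. (1976). An approximation of partial sums of independent RV's, and the sample DF. II. *Z. Wahrsch. Verw. Gebiete* **34** 33–58.

[10] Kuoza, L. V. and Lifshits, M. A. (2006). Aggregation in one-dimensional gas model with stable initial data. *J. Math. Sci.* **133** 1298–1307.

[11] Lifshits, M. and Shi, Z. (2005). Aggregation rates in one-dimensional stochastic systems with adhesion and gravitation. *Ann. Probab.* **33** 53–81.

[12] Martin, Ph. A. and Piasecki, J. (1996). Aggregation dynamics in a self-gravitating one-dimensional gas. *J. Statist. Phys.* **84** 837–857.

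[13] Vysotsky, V. V. (2008). Clustering in a stochastic model of one-dimensional gas. *Ann. Appl. Probab.* **18** 1026–1058.

[14] Zakharova, V. F. (2008). Aggregation rates in one-dimensional stochastic gas model with finite polynomial moments of particle speeds. *J. Math. Sci.* **152** 885–896.

[15] Sakhanenko, A. I. (1985). Estimates in an invariance principle. *Trudy Inst. Mat. (Novosibirsk)* **5** 27–44 (in Russian).
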